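\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\muF}{\mu^{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\codeg}{codeg}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Examples}[Theorem]{Examples}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}

\begin{document}

\title[Lattice polytopes of large $\QQ$-codegree]{Cayley decompositions of lattice polytopes of large $\QQ$-codegree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a lattice polytope of dimension $d$ and $\QQ$-codegree $\mu$.
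Di Rocco, Haase, Nill and Paffenholz conjectured that if $\mu>(d+1)/2$, then $P$ is a Cayley sum of lattice polytopes of dimension at most $\lfloor 2(d+1-\mu)\rfloor$.
We prove this conjecture and we determine its optimal form.
When $d\geq 2$ and $\mu>d/2$, the polytope $P$ is a Cayley polytope or it is twice a unimodular simplex. Apart from the iterated pyramids over such simplices, every $P$ is a Cayley sum in dimension at most $\max\{1,2(d-\mu)\}$.
These results hold for the Fine $\QQ$-codegree as well. For $d\geq 3$ we show that its three largest values on polytopes which are not Cayley are $(d+1)/2$, $d/2$ and $d/2-1/6$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $P\subset \RR^d$ be a lattice polytope of dimension $d\geq 1$. In this paper we study how the Cayley decompositions of $P$ are controlled by its $\QQ$-codegree.

For $s>0$, the adjoint polytope $P^{(s)}$ consists of the points of $P$ whose lattice distance to every facet is at least $s$. The $\QQ$-codegree of $P$ is
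\[
\mu(P)=\big(\sup\{s>0: P^{(s)}\neq\emptyset\}\big)^{-1}.
\]
It is the unnormalized spectral value of the polarized toric variety defined by $P$. In adjunction theory one expects a polarized variety of dimension $d$ to be fibered when this value exceeds $(d+1)/2$, see Beltrametti and Sommese \cite{BS}. The combinatorial counterpart of such a fibration is a decomposition of $P$ as a Cayley sum. We call $P$ a Cayley polytope if it has such a decomposition with at least two summands, equivalently, if it has lattice width one.

Di Rocco, Haase, Nill and Paffenholz proved in \cite[Corollary 3.7]{DHNP} that $P$ is a Cayley polytope if $d$ is odd and $\mu(P)>(d+1)/2$, or if $d$ is even and $\mu(P)\geq (d+2)/2$. They also bounded the dimension of the summands, and they proposed the following statement.

\medskip

\noindent{\bf Conjecture} (\cite[Conjecture 3]{DHNP}){\bf .} If $\mu(P)>(d+1)/2$, then $P$ is a Cayley sum of lattice polytopes of dimension at most $\lfloor 2(d+1-\mu(P))\rfloor$.

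\medskip

Garz\'on Mora and Haase \cite{GH} extended the decomposition theorem of \cite{DHNP} to the Fine $\QQ$-codegree $\muF(P)$. In its definition all the valid integral inequalities for $P$ are used, and not only the facets, so that $\mu(P)\leq\muF(P)$. The same invariant is the minimal multiplier studied by Batyrev \cite{Batyrev}.

A parallel question concerns the codegree $\codeg(P)$, which is the least $k$ such that $kP$ has an interior lattice point. It was raised by Batyrev and Nill \cite{BN} and made precise by Dickenstein and Nill \cite{DN}. After earlier work of Haase, Nill and Payne \cite{HNP}, Hofscheier and Kurylenko \cite{HK} have recently shown that $P$ is a Cayley polytope when $\codeg(P)>(d+2)/2$. Although $\mu(P)\leq\codeg(P)$, their theorem does not reach the range $(d+1)/2<\mu(P)<(d+2)/2$ for $d$ even. The assertion that $\mu(P)>(d+1)/2$ forces $P$ to be a Cayley polytope is left open there as \cite[Conjecture 1.4]{HK}.

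We now describe our results. They are stated for $\muF$, and Corollary~\ref{conjecture} and Theorems~\ref{half} and \ref{optimal} imply the same statements for $\mu$. We write $\Delta_k$ for the unimodular simplex of dimension $k$.

Our tool is the expression of the constant function $1$ as a positive combination of integral affine functions that are nonnegative on $P$. Reading a Cayley structure from such an expression is an idea used in \cite{HNP} and \cite{DHNP}. We arrange that the functions are linearly independent and that the coefficients add up to $\muF(P)$. The conjecture then follows from a short count of the coefficients larger than $1/2$.

\medskip

\noindent{\bf Corollary~\ref{conjecture}.} If $\muF(P)>(d+1)/2$, then $P$ is a Cayley polytope, and it is a Cayley sum of lattice polytopes in $\RR^m$ with $m\leq\lfloor 2(d+1-\muF(P))\rfloor$.

\medskip

The simplex $2\Delta_d$ is not a Cayley polytope and its $\QQ$-codegree is $(d+1)/2$, so the hypothesis cannot be relaxed. The greater part of the paper is devoted to what happens below this threshold. In Theorem~\ref{project} we show that a polytope which is not Cayley and has $\muF(P)>(d+1)/3$ projects onto some $2\Delta_k$, and we bound $k$ from below. It then turns out that $2\Delta_d$ is isolated.

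\medskip

\noindent{\bf Theorem~\ref{half}.} Let $d\geq 2$. If $\muF(P)>d/2$, then $P$ is a Cayley polytope or $P\cong 2\Delta_d$.

\medskip

We can also describe the next layer.

\medskip

\noindent{\bf Theorem~\ref{gap}.} Let $d\geq 3$ and assume that $P$ is not a Cayley polytope. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\muF(P)>d/2-1/6$;
\item[(b)] $P$ projects onto $2\Delta_{d-1}$;
\item[(c)] $\muF(P)\geq d/2$.
\end{enumerate}

\medskip

By Examples~\ref{simplices}, the constants $d/2$ and $d/2-1/6$ are best possible in all these dimensions. For polytopes of dimension three, compare with the classification in \cite{Batyrev}.

In the last section we use Theorem~\ref{half} to lower the conjectured bound on the dimension of the summands by two.

\medskip

\noindent{\bf Theorem~\ref{optimal}.} Assume that $P$ is not an iterated lattice pyramid over $2\Delta_k$ for any $k\geq 2$. Then $P$ is a Cayley sum of lattice polytopes in $\RR^m$ with
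\[
m\leq\max\{1,\,2(d-\muF(P))\}.
\]

\medskip

For every $d$ and every $1\leq m\leq d$ this bound is attained, and each of the excluded polytopes violates it, see Examples~\ref{sharp}.

\section{Background on lattice polytopes and their affine functions}
\label{background}

Unless stated otherwise, $P\subset\RR^d$ is a polytope of dimension $d\geq 1$ with vertices in $\ZZ^d$. A lattice polytope of smaller dimension is considered inside its affine hull, with the induced lattice. We say that $P$ \emph{projects onto} a lattice polytope $Q$ if some affine map sends $P$ onto $Q$ and $\ZZ^d$ onto the lattice of $\aff(Q)$. When $\dim Q=d$ such a map is an isomorphism, and we write $P\cong Q$. For positive integers $n$ and $k$ we set
\[
n\Delta_k=\{y\in\RR_{\geq 0}^{k+1}: y_0+\dots+y_k=n\}.
\]
Adding two coordinates shows that $n\Delta_{k+1}$ projects onto $n\Delta_k$.

An affine function $f:\RR^d\to\RR$ is \emph{integral} if $f(\ZZ^d)\subseteq\ZZ$, and it is \emph{primitive} if $f(\ZZ^d)=\ZZ$. Thus, if $f$ is primitive and $\alpha f$ is integral for some $\alpha\in\RR$, then $\alpha\in\ZZ$.

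We denote by $H_P$ the set of integral affine functions which are nonnegative on $P$, and by $H_P^*$ the subset of nonconstant ones. By Gordan's lemma, $H_P$ is a positive normal affine semigroup of rank $d+1$, hence it has a finite Hilbert basis, see \cite{BG}. Its primitive generators on the extremal rays are the lattice distance functions to the facets of $P$, which we call the \emph{facet functions}.

For $s>0$ the Fine adjoint polytope and the Fine $\QQ$-codegree of $P$ are
\begin{align*}
P^{F(s)}&=\{x\in\RR^d: f(x)\geq s \text{ for all } f\in H_P^*\},\\
\muF(P)&=\big(\sup\{s>0: P^{F(s)}\neq\emptyset\}\big)^{-1}.
\end{align*}
Using only the facet functions we get $P^{(s)}$ and $\mu(P)$. Since $P^{F(s)}\subseteq P^{(s)}$, we have $\mu(P)\leq\muF(P)$.

When $P$ is a simplex with facet functions $h_0,\dots,h_d$, the functions $h_i/\max_P h_i$ are the barycentric coordinates, and therefore
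\begin{equation}
\label{simplex}
\mu(P)=\sum_{i=0}^d \frac{1}{\max_P h_i}.
\end{equation}

The \emph{Cayley sum} of the nonempty lattice polytopes $P_1,\dots,P_\ell\subset\RR^m$ is
\[
P_1*\dots*P_\ell=\conv\big(P_1\times\{e_1\},\dots,P_\ell\times\{e_\ell\}\big)\subset\RR^m\times\RR^\ell.
\]
We let $\ell(P)$ be the largest $\ell$ such that $P$ is isomorphic to a Cayley sum of $\ell$ lattice polytopes in $\RR^{d+1-\ell}$. We call $P$ a \emph{Cayley polytope} if $\ell(P)\geq 2$.

The next two lemmas are standard. We give the proofs for the convenience of the reader.

\begin{Lemma}
\label{cayley}
The number $\ell(P)$ is the largest number of nonzero elements of $H_P$ with sum $1$. In particular, $P$ is a Cayley polytope if and only if $\max_P f=1$ for some $f\in H_P^*$.
\end{Lemma}

\begin{proof}
On a Cayley sum of $\ell$ polytopes, the last $\ell$ coordinates are such elements. Conversely, let $g_1,\dots,g_\ell\in H_P$ be nonzero with sum $1$. The map $g=(g_1,\dots,g_\ell)$ sends each vertex of $P$ to one of $e_1,\dots,e_\ell$, and every $e_j$ occurs because $g_j\neq 0$. Hence $g$ maps $\ZZ^d$ onto $\{y\in\ZZ^\ell:\sum_j y_j=1\}$. After we split this surjection, $P$ becomes the Cayley sum of its faces $P\cap g^{-1}(e_j)$. For the last statement, use the decomposition $1=f+(1-f)$.
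\end{proof}

For a lattice polytope $Q\subset\RR^k$ of dimension $k\geq 1$ and for $t\geq 0$, the \emph{$t$-fold lattice pyramid} over $Q$ is the convex hull of $Q\times\{0\}$ and the apexes $(0,e_1),\dots,(0,e_t)$ in $\RR^k\times\RR^t$. An \emph{iterated lattice pyramid} over $Q$ is a polytope isomorphic to one of these. The case $t=0$ is allowed.

\begin{Lemma}
\label{pyramid}
If $P$ is the $t$-fold lattice pyramid over $Q$, then $\ell(P)=\ell(Q)+t$.
\end{Lemma}

\begin{proof}
Let $g_1,\dots,g_\ell\in H_Q$ be nonzero with sum $1$. The functions $g_j(x)-g_j(0)\sum_i y_i$, together with $y_1,\dots,y_t$, are $\ell+t$ nonzero elements of $H_P$ with sum $1$.

Conversely, consider nonzero elements of $H_P$ with sum $1$. At most $\ell(Q)$ of them are nonzero on $Q$. Each of the others takes the value $1$ at some apex, and no two of them do so at the same apex.
\end{proof}

\section{Weight systems and the Cayley property}
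\label{section:weights}

In this section we express $\muF(P)$ in terms of the semigroup $H_P$, and we derive the conjecture of Di Rocco, Haase, Nill and Paffenholz.

\begin{Definition}
A \emph{weight system} on $P$ is a finite family $(f_i,\lambda_i)_{i\in I}$ with $f_i\in H_P^*$ and $\lambda_i>0$, such that
\begin{equation}
\label{unity}
\sum_{i\in I}\lambda_i f_i=1.
\end{equation}
Its \emph{total weight} is $\sum_{i\in I}\lambda_i$. We call it \emph{optimal} if the total weight is $\muF(P)$ and the functions $f_i$ are primitive and linearly independent.
\end{Definition}

\begin{Lemma}
\label{dual}
Every weight system on $P$ has total weight at most $\muF(P)$, and an optimal weight system exists.
\end{Lemma}

\begin{proof}
Let $B$ be the set of elements in the Hilbert basis of $H_P$ which vanish at some vertex of $P$. It contains the facet functions, and its elements are nonconstant. They are also primitive. Indeed, for $f\in B$ we have $0\in f(\ZZ^d)$, so $f(\ZZ^d)=n\ZZ$ for some $n\geq 1$. Then $f/n\in H_P$, which forces $n=1$.

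If $f\in H_P^*$, then $f-\min_P f$ is a nonzero element of $H_P$ that vanishes at a vertex, hence it is a nonempty sum of elements of $B$. Consequently, for $s>0$,
\[
P^{F(s)}=\{x\in\RR^d: f(x)\geq s\text{ for all } f\in B\}.
\]
Thus $s_0=1/\muF(P)$ is the value of the linear program which maximizes $s$ subject to $f(x)\geq s$ for $f\in B$. Evaluating \eqref{unity} at a point of $P^{F(s_0)}$ gives $s_0\sum_i\lambda_i\leq 1$, which is the first assertion.

By linear programming duality \cite{Schrijver}, there are numbers $y_f\geq 0$ with $\sum_{f\in B}y_f=1$ such that $\sum_{f\in B}y_f f$ is the constant function $s_0$. So the maximum of $\sum_f\lambda_f$ on the set
\[
\Big\{\lambda\in\RR_{\geq 0}^B:\ \sum_{f\in B}\lambda_f f=1\Big\}
\]
equals $\muF(P)$. It is attained at a vertex of this set, and the functions in the support of a vertex are linearly independent.
\end{proof}

\begin{Notation}
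\label{notation}
From now on $(f_i,\lambda_i)_{i\in I}$ is an optimal weight system on $P$. We set $I^+=\{i\in I:\lambda_i>1/2\}$, $t=|I^+|$ and
\[
\delta=\sum_{i\in I^+}(1-\lambda_i)+\sum_{i\in I\setminus I^+}\Big(\frac12-\lambda_i\Big)+\frac{d+1-|I|}{2}.
\]
\end{Notation}

By linear independence we have $|I|\leq d+1$, and the $\lambda_i$ are the only real numbers satisfying \eqref{unity}. In particular, they are rational, and no sum $\sum_{i\in J}f_i$ with $\emptyset\neq J\subsetneq I$ is constant. It follows from \eqref{unity} that
\begin{equation}
\label{height}
\lambda_i\cdot\max_P f_i\leq 1\quad\text{for all } i\in I.
\end{equation}
Hence $\lambda_i\leq 1$, so that $\muF(P)\leq d+1$ and all the terms in the definition of $\delta$ are nonnegative. Adding $\muF(P)=\sum_i\lambda_i$ to $\delta$ we obtain $(d+1+t)/2$, that is,
\begin{equation}
\label{count}
t+1=2\muF(P)-d+2\delta.
\end{equation}

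\begin{Lemma}
\label{heavy}
We have $\sum_{i\in I^+}f_i\leq 1$ on $P$. Moreover, $\ell(P)\geq t+1$ or $\ell(P)\geq t=\muF(P)$.
\end{Lemma}

\begin{proof}
If $\sum_{i\in I^+}f_i(v)\geq 2$ at a vertex $v$, then $\sum_{i\in I^+}\lambda_i f_i(v)>1$, which contradicts \eqref{unity}. So $u=1-\sum_{i\in I^+}f_i$ belongs to $H_P$.

If $u\neq 0$, then $\ell(P)\geq t+1$ by Lemma~\ref{cayley}. If $u=0$, then $\ell(P)\geq t$. In this case the uniqueness of the coefficients in \eqref{unity} shows that $I=I^+$ and $\lambda_i=1$ for all $i$, hence $\muF(P)=t$.
\end{proof}

Combining Lemma~\ref{heavy} with \eqref{count} we get the following inequality.

\begin{Theorem}
\label{first}
For any lattice polytope $P$ of dimension $d$,
\[
\ell(P)\geq\min\{2\muF(P)-d,\ \muF(P)\}.
\]
\end{Theorem}

\begin{Corollary}
\label{conjecture}
If $\muF(P)>(d+1)/2$, then $P$ is a Cayley polytope, and it is a Cayley sum of lattice polytopes in $\RR^m$ with $m\leq\lfloor 2(d+1-\muF(P))\rfloor$.
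\end{Corollary}

\begin{proof}
Both numbers in the minimum in Theorem~\ref{first} are larger than $1$, so $\ell(P)\geq 2$. Since $\muF(P)\leq d+1$, both are at least $2\muF(P)-d-1$. Hence the integer $m=d+1-\ell(P)$ is at most $2(d+1-\muF(P))$.
\end{proof}

As $\mu(P)\leq\muF(P)$, this proves \cite[Conjecture 3]{DHNP} and \cite[Conjecture 1.4]{HK}.

\begin{Remark}
The width one statement alone also follows from a classical fact. By the Minkowski--Radon inequality, the centroid $z$ of $P$ satisfies $f(z)\geq\max_P f/(d+1)$ for every affine function $f$ that is nonnegative on $P$. If $P$ is not a Cayley polytope, this says that $z\in P^{F(s)}$ for $s=2/(d+1)$.
\end{Remark}

\section{Projections onto twice a unimodular simplex}
\label{section:projections}

Throughout this section $P$ is not a Cayley polytope. By Lemma~\ref{cayley}, any $f\in H_P^*$ satisfies $\max_P f\geq 2$. Applying this to $f/2$, we obtain a fact that will be used several times:
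\begin{equation}
\label{odd}
\text{if $f\in H_P^*$ and $\max\nolimits_P f\leq 2$, then $f$ takes an odd value on $\ZZ^d$.}
\end{equation}

By \eqref{height} we have $\lambda_i\leq 1/2$ for all $i$, so $t=0$. We set $\eps_i=1/2-\lambda_i$. Then \eqref{count} reads
\begin{equation}
\label{defect}
\delta=\frac{d+1}{2}-\muF(P)=\frac{d+1-|I|}{2}+\sum_{i\in I}\eps_i.
\end{equation}

\begin{Lemma}
\label{onto}
If $g_0,\dots,g_k\in H_P^*$ have sum $2$, then $P$ projects onto $2\Delta_k$.
\end{Lemma}

\begin{proof}
Let $g=(g_0,\dots,g_k)$. Each $g_j$ takes the value $2$ at a vertex of $P$, and $g$ sends this vertex to $2e_j$. Hence $g(P)=2\Delta_k$.

Let $A=\{y\in\ZZ^{k+1}:\sum_j y_j=0\}$. The set $D=g(\ZZ^d)-2e_0$ is a subgroup of $A$ which contains $2A$, and we have to show that $D=A$. Otherwise, there is a nonzero homomorphism $A\to\ZZ/2\ZZ$ that vanishes on $D$. Since $A$ is a direct summand of $\ZZ^{k+1}$, it has the form $y\mapsto\sum_{j\in S}y_j$ for a nonempty proper subset $S$ of $\{0,\dots,k\}$. Then $\sum_{j\in S}g_j$ is even on $\ZZ^d$. Its minimum on $P$ is $0$ and its maximum is $2$, which contradicts \eqref{odd}.
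\end{proof}

\begin{Lemma}
\label{pointer}
If $\lambda_i<1/2$, then there exists $j\in I$, possibly equal to $i$, such that $\lambda_j\leq 1-2\lambda_i$. Equivalently, $2\eps_i+\eps_j\geq 1/2$.
\end{Lemma}

\begin{proof}
Let $v$ be a vertex with $f_i(v)\geq 2$. By \eqref{unity},
\[
1-2\lambda_i=\lambda_i(f_i(v)-2)+\sum_{j\neq i}\lambda_j f_j(v).
\]
The left hand side is positive, and the right hand side is a combination of the weights with nonnegative integer coefficients.
\end{proof}

\begin{Lemma}
\label{group}
Let $J\subseteq I$ be a nonempty set such that $\lambda_i>1/3$ for all $i\in J$.
\begin{enumerate}
\item[(a)] If $J\neq I$, then $P$ projects onto $2\Delta_{|J|}$.
\item[(b)] If $J=I$, then $\lambda_i=1/2$ for all $i$, and $P$ projects onto $2\Delta_{|I|-1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a): By \eqref{unity}, the function $\sum_{i\in J}f_i$ is at most $2$ at each vertex, and it is not constant because $J\neq I$. We apply Lemma~\ref{onto} to $2-\sum_{i\in J}f_i$ together with the $f_i$ for $i\in J$.

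(b): If $\lambda_i<1/2$, then Lemma~\ref{pointer} yields $j$ with $\lambda_j\leq 1-2\lambda_i<1/3$, which is impossible. Thus $\sum_{i\in I}f_i=2$, and Lemma~\ref{onto} applies.
\end{proof}

\begin{Theorem}
\label{project}
Assume that $P$ is not a Cayley polytope and that $\muF(P)>(d+1)/3$. Then $P$ projects onto $2\Delta_k$ for some positive integer
\[
k\geq\min\{d,\ 6\muF(P)-2d-2\}.
\]
\end{Theorem}

\begin{proof}
Let $J=\{i\in I:\lambda_i>1/3\}$. From $\muF(P)\leq |J|/2+(d+1-|J|)/3$ we get
\[
|J|\geq 6\muF(P)-2d-2>0.
\]
If $J\neq I$, we take $k=|J|$, by Lemma~\ref{group}(a). If $J=I$, then $\muF(P)=|I|/2$ and we take $k=|I|-1$, by Lemma~\ref{group}(b). Here either $k=d$, or $|I|\leq d$ and then $6\muF(P)-2d-2=3|I|-2d-2<k$.
\end{proof}

The hypothesis on $\muF(P)$ cannot be weakened. The simplex $3\Delta_d$ has $\QQ$-codegree $(d+1)/3$ and lattice width three, so it projects onto no $2\Delta_k$.

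\section{Polytopes of large $\QQ$-codegree which are not Cayley}
\label{section:classification}

We keep the notation of Section~\ref{section:projections}. One may think of the vertices of $P$ as monomials of weighted degree one in variables of weights $\lambda_i$. When $|I|=d+1$, the condition $\muF(P)>d/2$ becomes $\sum_i(1-2\lambda_i)<1$. This is the inequality that singles out the simple singularities among the isolated quasi-homogeneous ones, and the first part of the next proof follows the pattern of that classification (Arnold \cite{Arnold}, Saito \cite{Saito}). The weights that remain after this step are then excluded by congruences.

\begin{Theorem}
\label{half}
Let $d\geq 2$. If $\muF(P)>d/2$, then $P$ is a Cayley polytope or $P\cong 2\Delta_d$.
\end{Theorem}

\begin{proof}
Assume that $P$ is not a Cayley polytope. By \eqref{defect} we have $|I|=d+1$ and $\sum_i\eps_i<1/2$. Let $X=\{i\in I:\lambda_i<1/2\}$. If $|X|\leq 1$, then Lemma~\ref{group} applied to $J=I\setminus X$ shows that $P$ projects onto $2\Delta_d$, hence $P\cong 2\Delta_d$. We suppose that $|X|\geq 2$ and we derive a contradiction.

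Choose $x\in X$ with $\eps_x$ minimal. By Lemma~\ref{pointer} there is $j\in I$ with $2\eps_x+\eps_j\geq 1/2$. If $|X|\geq 3$, then $X\setminus\{j\}$ has at least two elements, so that $\sum_i\eps_i\geq 2\eps_x+\eps_j\geq 1/2$, which is false. Therefore $X=\{x,y\}$, where
\[
\lambda_y\leq\lambda_x<\frac12\quad\text{and}\quad\lambda_x+\lambda_y>\frac12.
\]
Since $d\geq 2$, the set $I\setminus X$ is nonempty. The function $c=\sum_{i\in I\setminus X}f_i$ belongs to $H_P^*$, it is at most $2$ on $P$, and
\begin{equation}
\label{two}
\lambda_x f_x+\lambda_y f_y+\frac{c}{2}=1.
\end{equation}

We claim that $2\lambda_x+\lambda_y=1$. Let $v$ be a vertex with $f_x(v)\geq 2$. As $\lambda_x>1/4$, we get $c(v)=0$. We have $2\lambda_x<1$, whereas any sum of four weights from $X$ which contains $\lambda_x$ twice is at least $2\lambda_x+2\lambda_y>1$. Hence $(f_x(v),f_y(v))$ is $(2,1)$ or $(3,0)$. In the first case the claim holds. In the second case $\lambda_x=1/3$ and $1/6<\lambda_y\leq 1/3$. By \eqref{two}, the function $6\lambda_y f_y=6-2f_x-3c$ is integral. Since $f_y$ is primitive, $6\lambda_y$ is an integer. So $\lambda_y=1/3$, and the claim holds again.

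Write $\lambda_y=p/q$ with $p$ and $q$ coprime positive integers. Substituting $\lambda_x=(1-\lambda_y)/2$ in \eqref{two} gives $(q-p)f_x+2pf_y+qc=2q$. Therefore
\begin{equation}
\label{parity}
(q-p)f_x+qc \quad\text{is even on } \ZZ^d.
\end{equation}
If $p$ and $q$ are odd, then $c$ is even on $\ZZ^d$, contradicting \eqref{odd}.

Otherwise $\lambda_y\neq 1/3$. Since $\lambda_y\leq\lambda_x$ and $2\lambda_x+\lambda_y=1$, it follows that $\lambda_x>1/3$, and \eqref{two} gives $f_x+c\leq 2$ on $P$. By \eqref{parity}, the function $f_x$ is even on $\ZZ^d$ when $q$ is even, and $f_x+c$ is even on $\ZZ^d$ when $p$ is even. Both functions are in $H_P^*$ and are at most $2$ on $P$. This again contradicts \eqref{odd}.
\end{proof}

\begin{Theorem}
\label{gap}
Let $d\geq 3$ and assume that $P$ is not a Cayley polytope. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\muF(P)>d/2-1/6$;
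\item[(b)] $P$ projects onto $2\Delta_{d-1}$;
\item[(c)] $\muF(P)\geq d/2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(b) $\Rightarrow$ (c): The $d$ components of the projection, each taken with weight $1/2$, form a weight system on $P$. Now use Lemma~\ref{dual}.

(c) $\Rightarrow$ (a) is clear.

(a) $\Rightarrow$ (b): By \eqref{defect} we have $\delta<2/3$, hence $|I|\geq d$. Let
\[
Y=\{i\in I:\lambda_i\leq 1/3\}\quad\text{and}\quad J=I\setminus Y.
\]
If $Y=\emptyset$, then (b) follows from Lemma~\ref{group}(b). Assume $Y\neq\emptyset$. Since $\eps_i\geq 1/6$ for $i\in Y$, we see from \eqref{defect} that $|I|=d+1$ and $|Y|\leq 3$. If $|Y|\leq 2$, then $|J|\geq d-1$ and (b) follows from Lemma~\ref{group}(a).

It remains to exclude the case $|Y|=3$. Here $J\neq\emptyset$ because $d\geq 3$. For $i\in Y$ we set $\eta_i=1/3-\lambda_i\geq 0$. Then $\delta<2/3$ means that
\begin{equation}
\label{budget}
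\sum_{i\in Y}\eta_i+\sum_{i\in J}\eps_i<\frac16.
\end{equation}

We first show that $\lambda_i=1/2$ for all $i\in J$. If not, Lemma~\ref{pointer} gives $i\in J$ and $j\in I$ with $\lambda_j\leq 1-2\lambda_i<1/3$. Then $j\in Y$ and $2\eps_i+\eta_j\geq 1/3$, contrary to \eqref{budget}. Consequently, the function $c=\sum_{i\in J}f_i\in H_P^*$ satisfies
\begin{equation}
\label{three}
\sum_{i\in Y}\lambda_i f_i+\frac c2=1,
\end{equation}
and in particular $c\leq 2$ on $P$.

Write $Y=\{x,y,z\}$ with $\lambda_x\geq\lambda_y\geq\lambda_z$. By \eqref{budget} we have $\lambda_y+\lambda_z>1/2$ and $\lambda_z>1/6$. Let $v$ be a vertex with $f_y(v)\geq 2$. As $\lambda_y>1/4$, equation \eqref{three} gives $c(v)=0$, so $\sum_{i\in Y}\lambda_i f_i(v)=1$. Since $2\lambda_y+2\lambda_z>1$, it follows that $\sum_{i\in Y}f_i(v)\leq 3$. All the weights in $Y$ are at most $1/3$, hence those with $f_i(v)>0$ are equal to $1/3$. Thus $\lambda_y=1/3$, and also $\lambda_x=1/3$.

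Now $6\lambda_z f_z=6-2f_x-2f_y-3c$ is integral and $f_z$ is primitive, so $6\lambda_z$ is an integer. This forces $\lambda_z=1/3$. But then $3c=6-2(f_x+f_y+f_z)$, so $c$ is even on $\ZZ^d$. This contradicts \eqref{odd}.
\end{proof}

\begin{Examples}
\label{simplices}
For integers $n_1,\dots,n_d\geq 2$ let
\[
S(n_1,\dots,n_d)=\conv(0,n_1e_1,\dots,n_de_d).
\]
If an integral affine function involves $x_i$, then its values at $0$ and at $n_ie_i$ differ by at least $n_i$. So this simplex is not a Cayley polytope. With $N=\lcm(n_1,\dots,n_d)$, its facet functions are $x_1,\dots,x_d$ and $N-\sum_i (N/n_i)x_i$. By \eqref{simplex},
\[
\mu(S(n_1,\dots,n_d))=\frac1N+\sum_{i=1}^d\frac{1}{n_i}.
\]
\begin{enumerate}
\item[(a)] The simplex $S(2,\dots,2)\cong 2\Delta_d$ has $\mu=(d+1)/2$. By Corollary~\ref{conjecture}, also $\muF=(d+1)/2$.
\item[(b)] The simplex $S(4,2,\dots,2)$ has $\mu=d/2$. For $d\geq 2$, Theorem~\ref{half} gives $\muF=d/2$. Hence the inequality in that theorem has to be strict.
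\item[(c)] For $d\geq 3$, the simplex $S(3,3,2,\dots,2)$ has $\mu=d/2-1/6$. An integral affine function with values in $[0,2]$ on it involves neither $x_1$ nor $x_2$, so the simplex does not project onto $2\Delta_{d-1}$. By Theorem~\ref{gap}, we get $\muF=d/2-1/6$.
\item[(d)] The assumptions on $d$ are needed. The segment $S(3)$ has $\mu=2/3>1/2$. The triangle $S(3,3)$ has $\mu=1$, and it does not project onto $2\Delta_1$.
\end{enumerate}
\end{Examples}

Theorems~\ref{half} and \ref{gap}, together with these examples, give the following.

\begin{Corollary}
\label{spectrum}
Let $d\geq 3$. The three largest values of $\muF$ on the lattice polytopes of dimension $d$ which are not Cayley polytopes are
\[
\frac{d+1}{2},\qquad \frac d2,\qquad \frac d2-\frac16.
\]
Among these polytopes, the first value is attained only by $2\Delta_d$, and the second one precisely by the others that project onto $2\Delta_{d-1}$.
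\end{Corollary}

\section{An optimal bound for Cayley decompositions}
\label{section:optimal}

We return to an arbitrary lattice polytope $P$ and to Notation~\ref{notation}. By \eqref{count}, the estimate $\ell(P)\geq t+1$ improves Theorem~\ref{first} by one as soon as $\delta\geq 1/2$. The remaining case will be reduced to Theorem~\ref{half}.

\begin{Theorem}
\label{optimal}
Assume that $P$ is not an iterated lattice pyramid over $2\Delta_k$ for any $k\geq 2$. Then $P$ is a Cayley sum of lattice polytopes in $\RR^m$ with
\[
m\leq\max\{1,\,2(d-\muF(P))\}.
\]
\end{Theorem}

\begin{proof}
We write $\muF=\muF(P)$. Taking $m=d+1-\ell(P)$, we have to show that
\begin{equation}
\label{goal}
\ell(P)\geq\min\{d,\ 2\muF-d+1\}.
\end{equation}
Suppose that $\ell(P)\geq t=\muF$. Then either $\muF\geq d$, or $\muF\leq d-1$ and hence $\muF\geq 2\muF-d+1$. In both cases \eqref{goal} holds.

By Lemma~\ref{heavy} we may therefore assume that $\ell(P)\geq t+1$. If $t\geq d-1$ or $\delta\geq 1/2$, then \eqref{goal} follows, using \eqref{count}. So let $k=d-t\geq 2$ and $\delta<1/2$. Then $|I|=d+1$, and the $f_i$ form a basis for the space of affine functions on $\RR^d$.

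Let $i\in I^+$. By Lemma~\ref{heavy}, there is a vertex $v$ with $f_i(v)=1$, and the other functions indexed by $I^+$ vanish at any such vertex. If $\lambda_i<1$, then by \eqref{unity} there exists $j\in I\setminus I^+$ with $f_j(v)\geq 1$, so $\lambda_j\leq 1-\lambda_i$. This gives
\[
\delta\geq(1-\lambda_i)+\Big(\frac12-\lambda_j\Big)\geq\frac12,
\]
which is false. Hence $\lambda_i=1$, and $f_j(v)=0$ for all $j\neq i$. These values determine the point $v$. Thus $f_i$ is nonzero at exactly one vertex of $P$, which we denote by $v_i$.

The vertices of $P$ other than the $v_i$ span the face
\[
Q=\{x\in P: f_i(x)=0\text{ for all } i\in I^+\}.
\]
Fix a vertex $v_0$ of $Q$, and let $L\subseteq\ZZ^d$ be the common kernel of the linear parts of the $f_i$ with $i\in I^+$. Since $f_i(v_j)$ is $1$ for $j=i$ and $0$ for all other $j\in I^+\cup\{0\}$, we have
\[
\ZZ^d=L\oplus\bigoplus_{i\in I^+}\ZZ(v_i-v_0).
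\]
(Here we assume, as we may, that $0\notin I$.) Therefore $\dim Q=k$ and $P$ is isomorphic to the $t$-fold lattice pyramid over $Q$.

The $k+1$ functions $f_j$ with $j\in I\setminus I^+$ vanish at all the apexes $v_i$, so their restrictions to $\aff(Q)$ remain linearly independent. They satisfy $\sum_j\lambda_j f_j=1$ on $\aff(Q)$. As $k+1\geq 2$, none of the restrictions is constant. Hence they form a weight system on $Q$, and by Lemma~\ref{dual} and \eqref{count},
\[
\muF(Q)\geq\muF-t=\frac{k+1}{2}-\delta>\frac k2.
\]
By hypothesis $Q$ is not isomorphic to $2\Delta_k$, so Theorem~\ref{half} shows that $\ell(Q)\geq 2$. Finally, Lemma~\ref{pyramid} and \eqref{count} give
\[
\ell(P)\geq t+2\geq 2\muF-d+1,
\]
which proves \eqref{goal}.
\end{proof}

\begin{Examples}
\label{sharp}
Let $1\leq k\leq d$, let $Q$ be one of the $k$-dimensional simplices in Examples~\ref{simplices}, and let $P$ be the $(d-k)$-fold lattice pyramid over $Q$. By \eqref{simplex} we have $\mu(P)=\mu(Q)+d-k$. By Lemma~\ref{pyramid}, the least $m$ for which $P$ is a Cayley sum of lattice polytopes in $\RR^m$ is $k$.
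\begin{enumerate}
\item[(a)] If $Q=S(4,2,\dots,2)$, then $2(d-\mu(P))=k$. So the bound in Theorem~\ref{optimal} is attained, even when $\muF$ is replaced by $\mu$.
\item[(b)] If $Q=2\Delta_k$ with $k\geq 2$, then $2(d-\mu(P))=k-1$. So all the exceptions in Theorem~\ref{optimal} are necessary.
\item[(c)] The term $1$ in the maximum is needed as well. The unit square has $\mu=d=2$, and it is not a Cayley sum of points.
\end{enumerate}
\end{Examples}

We end with the case of Gorenstein polytopes. Recall that $P$ is Gorenstein of index $r$ if $rP$ contains a lattice point at lattice distance one from each of its facets. The degree of $P$ is then $s=d+1-r$. Haase, Nill and Payne \cite{HNP} showed that a Gorenstein polytope of degree $s\geq 1$ is a Cayley sum in dimension at most $2s-1$, and Nill \cite{Nill} studied such decompositions further. Theorem~\ref{optimal} identifies the polytopes for which this dimension is needed.

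\begin{Corollary}
\label{gorenstein}
Let $P$ be a Gorenstein polytope of degree $s\geq 2$. Then $P$ is a Cayley sum of lattice polytopes in $\RR^m$ with $m\leq 2s-2$, unless $P$ is an iterated lattice pyramid over $2\Delta_{2s-1}$.
\end{Corollary}

\begin{proof}
There is a point at which all the facet functions take the value $1/r$. The constant function $1$ is a nonnegative combination of facet functions, and evaluation at this point shows that the coefficients of any such combination add up to $r$. By Lemma~\ref{dual} we get $\muF(P)\geq r$, hence $2(d-\muF(P))\leq 2s-2$.

If $P$ is an iterated lattice pyramid over $2\Delta_k$, then it is a simplex, and \eqref{simplex} gives $r=\mu(P)=d-(k-1)/2$, that is, $k=2s-1$. In all other cases Theorem~\ref{optimal} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arnold} V.~I.~Arnold, \emph{Normal forms for functions near degenerate critical points, the Weyl groups of $A_k$, $D_k$, $E_k$ and Lagrangian singularities}, Funct. Anal. Appl. {\bf 6} (1972), 254--272.

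\bibitem{Batyrev} V.~Batyrev, \emph{Projecting lattice polytopes according to the Minimal Model Program}, arXiv:2307.16306.

\bibitem{BN} V.~Batyrev, B.~Nill, \emph{Multiples of lattice polytopes without interior lattice points}, Mosc. Math. J. {\bf 7} (2007), 195--207.

\bibitem{BS} M.~C.~Beltrametti, A.~J.~Sommese, \emph{The adjunction theory of complex projective varieties}, de Gruyter, Berlin, 1995.

\bibitem{BG} W.~Bruns, J.~Gubeladze, \emph{Polytopes, rings, and $K$-theory}, Springer Monographs in Mathematics, Springer, Dordrecht, 2009.

\bibitem{DN} A.~Dickenstein, B.~Nill, \emph{A simple combinatorial criterion for projective toric manifolds with dual defect}, Math. Res. Lett. {\bf 17} (2010), 435--448.

\bibitem{DHNP} S.~Di Rocco, C.~Haase, B.~Nill, A.~Paffenholz, \emph{Polyhedral adjunction theory}, Algebra Number Theory {\bf 7} (2013), 2417--2446.

\bibitem{GH} S.~Garz\'on Mora, C.~Haase, \emph{Fine polyhedral adjunction theory}, arXiv:2302.04074.

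\bibitem{HNP} C.~Haase, B.~Nill, S.~Payne, \emph{Cayley decompositions of lattice polytopes and upper bounds for $h^*$-polynomials}, J. Reine Angew. Math. {\bf 637} (2009), 207--216.

\bibitem{HK} J.~Hofscheier, V.~Kurylenko, \emph{A proof of the Cayley lattice polytope conjecture}, arXiv:2612.28834.

\bibitem{Nill} B.~Nill, \emph{Proof of a conjecture of Batyrev and Juny on Gorenstein polytopes}, Discrete Comput. Geom. {\bf 72} (2024).

\bibitem{Saito} K.~Saito, \emph{Einfach-elliptische Singularit\"aten}, Invent. Math. {\bf 23} (1974), 289--325.

\bibitem{Schrijver} A.~Schrijver, \emph{Theory of linear and integer programming}, Wiley, Chichester, 1986.

\end{thebibliography}

\end{document}
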